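\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rad}{rad}
\newcommand{\statement}[1]{\boxed{\parbox{0.82\textwidth}{#1}}}

\title{Fusion of non-invertible duality defects:\\ the view from the Maslov index}
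\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute in closed form the fusion of any number of duality defects in 4d
theories with a finite abelian defect group. This covers all global variants of class $\cS$
theories of any ADE type. The TQFT coefficient is the Maslov form of a chain of Lagrangian
subgroups, and every abelian spin TQFT arises in this way. We show that the familiar
factorization into a decoupled TQFT, a condensation defect and a duality defect holds for
all theories of a given type if and only if the center has square-free exponent. Otherwise
the condensed symmetry can fractionalize on the coefficient, which then does not decouple.
This happens already for $\mathfrak{su}(4)$ at genus two.
\end{abstract}

\tableofcontents

\section{Introduction}

Since \cite{GKSW} it has become customary to regard every topological operator of a quantum
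field theory as a symmetry, whether or not it has an inverse. In four dimensions the best
studied non-invertible examples are duality defects \cite{Choi1,KOZ1,Choi2}. They exist when
a duality $M$ fixes the couplings but changes the global variant $\cL$, so that a discrete
gauging on half of spacetime is needed to restore it. Theories of class $\cS$
\cite{Gaiotto} provide a large supply, with one defect $\fD^M_\cL$ for each automorphism of
the Riemann surface \cite{BDH,BDHK,Zoo}.

The fusion of these defects was studied by Antinucci, Copetti, Galati and Rizi \cite{Zoo}
for theories of type $A_{N-1}$, with $N$ an odd prime and no punctures. They found
\be\label{eq:old}
\fD^{M_1}_\cL\times\fD^{M_2}_\cL=\cN\times\cC\times\fD^{M_1M_2}_\cL\,,
\ee
where $\cN$ is a decoupled 3d TQFT and $\cC$ is a condensation defect \cite{RSS}, that is, a
sum over one-form symmetry surfaces weighted by phases. The sizes of $\cN$ and $\cC$ follow
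from their notion of rank, while $\cN$ itself is obtained case by case from an algorithm.
Composite $N$, types $D$ and $E$, and punctures were left open.

More is known when the gauged group is cyclic. The duality and triality defects of a $\bZ_N$
one-form symmetry were fused in \cite{Choi2} and described from the Symmetry TFT in
\cite{KOZ2,Holo}. For the $\mathrm{SL}(2,\bQ)$ defects of Maxwell theory, condensates and
decoupled sectors were recently extracted from lattice arithmetic in \cite{Maxwell}. For a
general abelian group, \cite{3Cat} organizes the defects up to condensation into a
generalized Witt group, whose pointed part was determined for $\bZ_p$ in \cite{QCA}. To our
knowledge the fusion rules themselves have not been obtained for a general one-form symmetry.

In this work we obtain them for any finite abelian defect group $\Gamma$ and any global
variant, including those with an anomalous one-form symmetry. Given dualities
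$M_1,\dots,M_n$, consider the Lagrangian subgroups $\cL_0=\cL$ and $\cL_i=M_1\cdots M_i\cL$,
and define
\be\label{eq:T}
T=\frac{\{(l_0,\dots,l_n)\in\cL_0\oplus\dots\oplus\cL_n\ :\ \sum_i l_i=0\}}
{\bigoplus_{i=1}^n\cL_{i-1}\cap\cL_i}\,,\qquad
\mu(l,l')=\sum_{i<j}\langle l_i,l'_j\rangle\,.
\ee
Here $\langle\,,\rangle$ is the Dirac pairing, and $k\in\cL_{i-1}\cap\cL_i$ is embedded as
$l_{i-1}=k$, $l_i=-k$. Let $R$ be the radical of the symmetric form $\mu$, and $W=T/R$. Our
results are the following.
\begin{enumerate}
\item The genuine topological lines on the product of the $n$ defects form the group $T$,
with braiding $\mu$, and
\be\label{eq:main}
\fD^{M_1}_\cL\times\dots\times\fD^{M_n}_\cL=\frac{\cN[W]\times\fD_\cL^{M_1\cdots M_n}}{\wh R}\,,
\qquad \wh R=\frac{\cL_0+\dots+\cL_n}{\cL_0+\cL_n}\,.
\ee
Here $\cN[W]$ is the abelian TQFT with lines $W$, and $\wh R$ is gauged on the worldvolume.
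We give the worldvolume theory explicitly, which also fixes the discrete torsion.
\item The coefficient $\cN[W]$ decouples exactly when $R$ is a direct summand of $T$. The
pattern \eqref{eq:old} holds for all unpunctured class $\cS$ theories of type $\fg$ if and
only if the center has square-free exponent. It thus fails precisely for $D_{2k+1}$ and for
$A_{N-1}$ with $N$ divisible by the square of a prime. In these cases there are products for
which no choice of $\cN$ and $\cC$ works.
\item Every finite abelian group with a symmetric form, degenerate or not, is the group $T$
of a product of two duality defects in some class $\cS$ theory.
\end{enumerate}

The form on $W$ is well known in mathematics. For three Lagrangians it is Wall's
non-additivity form \cite{Wall}, which represents the Maslov index \cite{LV}. For any number
of Lagrangians over a field it was constructed by Thomas \cite{Thomas}, and versions for
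finite abelian groups appear in \cite{KT,Monnier}. Its Witt class is known to govern the
composition of intertwiners in the Weil representation. What we add is the determination of
the defect itself. This depends on the isomorphism class of $W$ and on its extension $T$,
which is obtained by omitting one of the relations of \cite{Thomas}.

The paper is organized as follows. In Section \ref{sec:variants} we list the facts about
TQFTs on which we rely, and present all global variants in a uniform way. In Section
\ref{sec:interfaces} we define the duality defects and reduce their fusion to a gauging in
three dimensions. In Section \ref{sec:fusion} we derive \eqref{eq:main}, and in Section
\ref{sec:coefficients} we compare it with \eqref{eq:old}. Section \ref{sec:examples} contains
examples and checks. The main computation is in Appendix \ref{app:composition}.

\section{Global variants and symmetric forms}\label{sec:variants}

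As in \cite{Zoo} we work on spin manifolds, and we do not keep track of invertible
gravitational terms. All groups of charges are finite and abelian. We write
$\wh A=\mathrm{Hom}(A,\bQ/\bZ)$, and $a\cdot b$ for the pairing of $A$ with $\wh A$.

A \emph{form} on a group $F$ is a symmetric bilinear map to $\bQ/\bZ$, and $\rad F=F^\perp$
is its radical. A subgroup on which the form is non-degenerate is an orthogonal direct
summand. If $F$ is itself non-degenerate, every subgroup $H$ satisfies $|H||H^\perp|=|F|$ and
$H^{\perp\perp}=H$.

\paragraph{Facts about TQFTs.} Our field theory input consists of three standard statements.
\begin{itemize}
\item[(i)] A quadratic function on $F$ defines an action for a two-form $F$ gauge field
through the Pontryagin square \cite{KapTh}. On spin manifolds the action only depends on the
associated form $\lambda$.
\item[(ii)] An abelian spin TQFT $\cN[E]$ is determined by its group $E$ of lines modulo the
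transparent fermion, together with the non-degenerate form given by braiding \cite{BM}. A
one-form symmetry $F$ with anomaly $\lambda$ in a 3d TQFT $\cB$ is a homomorphism $\phi$ from
$F$ to the abelian lines of $\cB$, under which the braiding pulls back to $\lambda$. Gauging
an isotropic subgroup $H\subset E$ gives $\cN[H^\perp/H]$, and is undone by gauging the dual
zero-form symmetry $\wh H$ \cite{GKSW,HLS}.
\item[(iii)] Topological boundary conditions of the 4d two-form gauge theory $(F,\lambda)$
correspond one-to-one to such pairs $(\cB,\phi)$. One couples $\cB$ to the boundary value of
the gauge field, and recovers it by adding a Dirichlet boundary at finite distance
\cite{GK,FMT}. The genuine lines of the boundary, those not attached to a surface, are the
lines of $\cB$ that braid trivially with $\phi(F)$ \cite{HLS}.
\end{itemize}
We only consider simple boundaries, for which $\cB$ has a unique vacuum. The minimal theory
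$\cA^{N,k}$ of \cite{HLS} is $\cN[\bZ_N]$ with form $kxy/N$.

\paragraph{The defect group.} The charges of line operators modulo screening form a group
$\Gamma$ with a non-degenerate alternating pairing. A global variant is a Lagrangian subgroup
$\cL=\cL^\perp$ \cite{AST}, and its one-form symmetry is $\Gamma/\cL$. For the class $\cS$
theory of type $\fg$ on an unpunctured surface $\Sigma_g$ one has \cite{Tachikawa}
\be\label{eq:Gamma}
\Gamma=H_1(\Sigma_g,\bZ)\otimes Z\,,\qquad
\langle\gamma\otimes z,\gamma'\otimes z'\rangle=-(\gamma^\sT\cJ\gamma')\,(z,z')\,,\qquad
\cJ=\mat{0&1_g\\-1_g&0}\,.
\ee
The center $Z$ is identified with the weight lattice modulo the root lattice, and $(z,z')$ is
the inner product of weights modulo one. For $A_{N-1}$ the pairing is $u^\sT\cJ v/N$. Its
overall sign is a choice of orientation, made here to agree with \cite{Zoo}. Our fusion rules
only use $\Gamma$ and its pairing. They therefore also apply with punctures and twist lines,
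for which defect groups are computed in \cite{BHS}.

\paragraph{Frames.} Any such $\Gamma$ can be written as
\be
\Gamma=A\oplus\wh A\,,\qquad
\langle(\alpha,\beta),(\alpha',\beta')\rangle=\alpha\cdot\beta'-\alpha'\cdot\beta\,.
\ee
We call this choice a \emph{frame}. It presents the Symmetry TFT as the 5d gauge theory of a
two-form field $a$ valued in $A$.

Let $B\subset\wh A$ be the projection of a Lagrangian $\cL$. Since $\cL=\cL^\perp$, the
intersection $\cL\cap A$ is the annihilator of $B$. Hence $s(\beta,\beta')=-\alpha\cdot\beta'$,
for $(\alpha,\beta)\in\cL$ and $\beta'\in B$, does not depend on the choice of $\alpha$. It is
symmetric by isotropy, and
\be\label{eq:L}
\cL=\{(\alpha,\beta)\in A\oplus B\ :\ \alpha\cdot b+s(\beta,b)=0\ \text{ for all }b\in B\}\,.
\ee
This parametrization of Lagrangians by pairs $(B,s)$ is standard, see e.g.\ \cite{Anom}. The
corresponding topological boundary of the Symmetry TFT leaves $a$ free and carries a two-form
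field $b$ valued in $B$. Its action is given by the following form on $A\oplus B$:
\be\label{eq:lambda}
\lambda_\cL\big((a,b),(a',b')\big)=a\cdot b'+a'\cdot b+s(b,b')\,.
\ee
Indeed, take a line with $a$-flux $\alpha$ and $A$-charge $\beta$. Invariance under gauge
transformations of $a$ requires it to carry $b$-flux $\beta$, and invariance under those of
$b$ is then \eqref{eq:L}. We have not assumed that $\cL$ is a direct summand of $\Gamma$, so
variants such as $\mathrm{SU}(4)/\bZ_2$ are included. From \eqref{eq:L} we also get the
identity
\be\label{eq:identity}
\lambda_\cL\big((\alpha,\beta),(a,b)\big)=a\cdot\beta\qquad\text{for }(\alpha,\beta)\in\cL\,.
\ee

\section{Duality defects and minimal interfaces}\label{sec:interfaces}

A half-space gauging does not touch the local dynamics. It is a topological interface between
two topological boundaries of the Symmetry TFT, and all our equalities between defects are
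isomorphisms of such interfaces.

\subsection{Interfaces between global variants}

Place the boundary $\cL$ on the left of a three-manifold $Y$ and $\cL'$ on its right. The
angular direction around $Y$ is an interval with ends on $\cL$ and $\cL'$. An interface is the
same as a boundary condition for the 4d theory obtained by reducing on this interval. By
\eqref{eq:lambda} this is the two-form gauge theory of $(a,b,b')$, with group and action
\be\label{eq:F}
F_{\cL,\cL'}=A\oplus B\oplus B'\,,\qquad\lambda=\lambda_\cL-\lambda_{\cL'}\,.
\ee
By (iii), interfaces are pairs $(\cB,\phi)$ with this symmetry and anomaly. If $\cB=\cN[E]$ we
write $(E,\phi)$, and the genuine lines are $\phi(F_{\cL,\cL'})^\perp\subset E$.

An element $(a,b,b')$ is orthogonal to $A$ if $b=b'$. It is orthogonal to $B$ if
$(a,b)\in\cL$, and to $B'$ if $(a,b')\in\cL'$. Therefore
\be\label{eq:radF}
\rad F_{\cL,\cL'}=\{(\alpha,\beta,\beta)\ :\ (\alpha,\beta)\in\cL\cap\cL'\}\cong\cL\cap\cL'\,.
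\ee
Following the idea of the minimal TQFTs of \cite{HLS}, we define the \emph{minimal interface}
$\cI_{\cL,\cL'}$ by $E=F_{\cL,\cL'}/\rad F_{\cL,\cL'}$, with $\phi$ the projection. It has no
non-trivial genuine lines.

Conversely, suppose that $(\cB,\phi)$ has no non-trivial genuine lines. By the double
centralizer theorem, the lines that braid trivially with all genuine lines are generated by the
image of $\phi$ and the transparent fermion \cite{DGNO}. Under our assumption these are all
the lines of $\cB$. So $\cB$ is abelian and $\phi$ is onto, and non-degeneracy forces
$\ker\phi=\rad F_{\cL,\cL'}$. We have shown:
\be\label{eq:unique}
\statement{$\cI_{\cL,\cL'}$ is the unique interface between $\cL$ and $\cL'$ without
non-trivial genuine lines.}
\ee
In particular it does not depend on the frame, and $\cI_{\cL,\cL}$ is the identity.

Half-space gauging with Dirichlet conditions produces the minimal interface. To see this,
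choose a frame in which the ungauged side sets $a=0$. The gauged side restricts $a$ to a
subgroup $A_0$, possibly with discrete torsion. The reduction on the interval is an ordinary
$A/A_0$ gauge theory, and the interface is its Dirichlet boundary, which supports no
non-trivial genuine lines.

\paragraph{Duality defects.} A self-duality $M$ acts on the Symmetry TFT as an invertible
symmetry that preserves the pairing and sends the boundary $\cL$ to $M\cL$. We set
\be
\fD^M_\cL=\cI_{\cL,M\cL}\circ M\,.
\ee
By the previous paragraph these are the defects of \cite{Zoo} when $N$ is prime. Conjugation
by $M$ preserves the absence of genuine lines, so \eqref{eq:unique} gives
$M\circ\cI_{\cL,\cL'}=\cI_{M\cL,M\cL'}\circ M$. Moving all dualities to the right,
\be\label{eq:chain}
\fD^{M_1}_\cL\times\dots\times\fD^{M_n}_\cL=
\big(\cI_{\cL_0,\cL_1}\times\dots\times\cI_{\cL_{n-1},\cL_n}\big)\circ M_1\cdots M_n\,,
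\qquad\cL_i=M_1\cdots M_i\cL\,.
\ee

\subsection{Composition of interfaces}

Consider an interface $(E,\phi)$ between $\cL_0$ and $\cL_1$, and an interface $(E',\phi')$
between $\cL_1$ and $\cL_2$. The field $b_1$ lives on $Y\times[0,\epsilon]$ and is free at both
ends. This slab retracts onto $Y$, so the 4d action drops out and $b_1$ becomes a dynamical
two-form field on $Y$. It couples to the lines
$\big(\phi(0,0,\beta),\phi'(0,\beta,0)\big)$ with $\beta\in B_1$, whose anomaly is
$-s_1+s_1=0$. Thus
\be\label{eq:rule}
\boxed{\ (E,\phi)\times(E',\phi')=\big(B_1^\perp/B_1\,,\ \phi''\big)\,,\qquad
\phi''(a,b_0,b_2)=\big(\phi(a,b_0,0),\,\phi'(a,0,b_2)\big)\ }
\ee
with the orthogonal complement taken in $E\oplus E'$. The group $B_1$ embeds in $E\oplus E'$
because $\phi(0,0,\beta)$ and $\phi(a,0,0)$ have braiding $-a\cdot\beta$. The image of $\phi''$
is orthogonal to $B_1$ because the two factors contribute $-a\cdot\beta$ and $+a\cdot\beta$.
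With several interfaces the intermediate groups can be gauged in any order, so the product is
associative.

\paragraph{Condensation defects.} Take $\cL=\cL'=A$, so that $F_{\cL,\cL'}=A$. The one-form
symmetry $\wh A$ is generated by the Wilson surfaces of $a$. For a subgroup $C\subset\wh A$
with a form $s$, let $\cC^{C,s}$ be the interface with
\be\label{eq:cond}
E=\wh C\oplus C\,,\qquad\big((x,y),(x',y')\big)\mapsto x\cdot y'+x'\cdot y-s(y,y')\,,\qquad
\phi(a)=(a|_C,0)\,.
\ee
This is a $C$ gauge theory whose gauge field $c$ couples to the bulk through $\int_Yc\cup a$.
The sum over $c$ inserts all the surfaces of $C$, so $\cC^{C,s}$ is a condensation defect, with
discrete torsion determined by $s$. If $s(y,y')=t(y,y')+t(y',y)$ for a bilinear $t$, the shift
$x\to x+t(y,\cdot)$ removes the torsion. This is always possible when $|C|$ is odd.

\section{Lines on the product: the Maslov form}\label{sec:fusion}

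By \eqref{eq:chain} it suffices to compose minimal interfaces along an arbitrary chain
$\cL_0,\dots,\cL_n$. We apply \eqref{eq:rule} in Appendix \ref{app:composition}, and state the
outcome here.

Let $F=F_{\cL_0,\cL_n}$ and $\lambda_i=\lambda_{\cL_i}$. Consider the group
\be
\widetilde E=F\oplus\cL_1\oplus\dots\oplus\cL_{n-1}\,,
\ee
with elements $(a,u,v;l_1,\dots,l_{n-1})$. Write $l_i=(\alpha_i,\beta_i)$ and
$a_i=a+\alpha_1+\dots+\alpha_{i-1}$, and define the form
\be\label{eq:Lambda}
\Lambda=\lambda_0\big((a_1,u),(a_1',u')\big)-\lambda_n\big((a_n,v),(a_n',v')\big)
+\sum_{i=1}^{n-1}\big(a_i\cdot\beta_i'+a'_{i+1}\cdot\beta_i\big)\,.
\ee
Then
\be\label{eq:exact}
\boxed{\ \cI_{\cL_0,\cL_1}\times\dots\times\cI_{\cL_{n-1},\cL_n}=(E,\phi)\,,\quad
E=\widetilde E/\rad\widetilde E\,,\quad\phi(f)=(f;0,\dots,0)\ }
\ee
This specifies the product completely. For instance, take $\cL_0=\cL_2=A$ and let $\cL_1$
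correspond to $(B,s)$. Then $\Lambda=a\cdot\beta'+a'\cdot\beta-s(\beta,\beta')$, and the
product is $\cC^{B,s}$. Products involving these condensates are therefore also covered by
\eqref{eq:exact}.

\paragraph{Genuine lines.} Formula \eqref{eq:exact} uses a frame, but the genuine lines do not
depend on it. We show in Appendix \ref{app:composition} that
\be\label{eq:lines}
\phi(F)^\perp=(T,\mu)\,,\qquad\ker\phi=K\equiv\cL_0\cap\dots\cap\cL_n\subset\rad F\,,
\ee
with $T$ and $\mu$ as in \eqref{eq:T}. Since $E$ is non-degenerate, $T^\perp=\phi(F)$. The
radical of $T$ is thus $T\cap\phi(F)$, which is also the radical $\phi(\rad F)$ of $\phi(F)$.
Using \eqref{eq:radF} and then taking annihilators in $\Gamma$,
\be\label{eq:R}
R=\frac{\cL_0\cap\cL_n}{K}\,,\qquad\wh R=\frac{\cL_0+\dots+\cL_n}{\cL_0+\cL_n}\,.
\ee
An element $k\in\cL_0\cap\cL_n$ corresponds to $(k,0,\dots,0,-k)\in T$. For $n=2$, projecting
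onto $l_0$ identifies $W=T/R$ with Wall's form:
\be\label{eq:Wall}
W=\frac{\cL_0\cap(\cL_1+\cL_2)}{(\cL_0\cap\cL_1)+(\cL_0\cap\cL_2)}\,,\qquad
\mu(l,l')=\langle l_0,l_1'\rangle=\langle l_1,l_2'\rangle\,.
\ee

\paragraph{Fusion rules.} The lines in $R$ are genuine and mutually local, so they can be
gauged on the worldvolume. We have $R^\perp=T+\phi(F)$, and the two summands are orthogonal
and intersect in $R$. Hence
\be
R^\perp/R=W\oplus F/\rad F\,,
\ee
and $\phi$ becomes the projection of $F$ onto the second summand. This is the interface
$\cN[W]\times\cI_{\cL_0,\cL_n}$. Gauging the dual symmetry takes us back, so that
\be\label{eq:fusion}
\boxed{\ \cI_{\cL_0,\cL_1}\times\dots\times\cI_{\cL_{n-1},\cL_n}
=\frac{\cN[W]\times\cI_{\cL_0,\cL_n}}{\wh R}\ }
\ee
where the action of $\wh R$ is the one defined by \eqref{eq:exact}. Together with
\eqref{eq:chain} this proves \eqref{eq:main}.

The action of $\wh R$ has a simple meaning. A line $k\in R$ is a bulk surface stretched between
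the boundaries $\cL_0$ and $\cL_n$. On $\cI_{\cL_0,\cL_n}$ such lines can end, and
$\gamma\in\wh R$ acts on their endpoints through $\langle\gamma,k\rangle$, as a one-form
symmetry surface laid on the interface does. On $\cN[W]$ the group $\wh R$ permutes no lines,
but it can fractionalize on them in the sense of \cite{BBCW}. The fractionalization is recorded
by the extension
\be\label{eq:ext}
0\to R\to T\to W\to0\,.
\ee

\paragraph{Relation with the rank.} Let $d_{ij}=|\cL_i|/|\cL_i\cap\cL_j|$. The order of $T$ is
given in \eqref{eq:orderT}, and combined with \eqref{eq:R} it yields
\be\label{eq:count}
|W|\,|R|^2=\frac{d_{01}\,d_{12}\cdots d_{n-1,n}}{d_{0n}}\,.
\ee
For $N$ prime, $\log_Nd_{ij}$ is the rank of \cite{Zoo}, and \eqref{eq:count} is the counting
of lines used there.

\section{TQFT coefficients and condensates}\label{sec:coefficients}

We now ask when \eqref{eq:fusion} reduces to \eqref{eq:old}. The lines of a decoupled TQFT are
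genuine, so they form a non-degenerate subgroup $T_0\subset T$. Conversely, such a subgroup
gives $E=T_0\oplus T_0^\perp$ with $\phi(F)\subset T_0^\perp$, so $\cN[T_0]$ decouples. Any such
$T_0$ meets $R$ trivially, and any complement of $R$ in $T$ is isometric to $W$. Therefore
\be\label{eq:decouple}
\statement{$\cN[W]$ is a decoupled factor of the product if and only if the sequence
\eqref{eq:ext} splits.}
\ee

\subsection{Square-free exponent}

Suppose that the exponent of $\Gamma$ is square-free. We can work one prime at a time, and all
groups, including $E$, are then vector spaces.

Choose a complement $R'$ of $K$ in $\cL_0\cap\cL_n$. Extending a basis of $K\oplus R'$ to a
symplectic basis, we find an isotropic subgroup $C$ which is dual to $R'$ and orthogonal to $K$.
Let $\Gamma'=(R'\oplus C)^\perp$. A Lagrangian that contains $R'$ lies in $\Gamma'\oplus R'$, so
\be
\cL_0=\cL_0'\oplus R'\,,\qquad\cL_n=\cL_n'\oplus R'\,,\qquad\cL_0'\cap\cL_n'=K\,,
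\ee
with $\cL_0'$ and $\cL_n'$ Lagrangian in $\Gamma'$. Pick a frame $A'$ for $\Gamma'$, and use the
frame $A=A'\oplus R'$, $\wh A=\wh{A'}\oplus C$ for $\Gamma$. Then $F=F'\oplus R'$, where
$F'=F_{\cL_0',\cL_n'}$ has radical $K=\ker\phi$. So $\phi(F')$ is non-degenerate and describes
$\cI_{\cL_0',\cL_n'}$.

Choose also a complement $T_0\cong W$ of $R$ in $T$. We get an orthogonal decomposition
\be
E=T_0\oplus\phi(F')\oplus D\,,\qquad R=\phi(R')\subset D\,.
\ee
From $|E|=|T||\phi(F)|$ we find $|D|=|R|^2$. Any complement of $R$ in $D$ is therefore dual to
$R$, and we identify it with $C$. Calling $-s$ the form on this complement, $D$ is exactly
\eqref{eq:cond}. We conclude that
\be\label{eq:squarefree}
\boxed{\ \fD^{M_1}_\cL\times\dots\times\fD^{M_n}_\cL=\cN[W]\times\cC^{C,s}\times\fD_\cL^{M_1\cdots M_n}\,,
\qquad C\cong\wh R\ }
\ee

The torsion $s$ can be removed at all odd primes. For $n=2$ it can be removed at $p=2$ as well,
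by taking $C\subset\cL_1$ to be a complement of $\cL_1\cap(\cL_0+\cL_2)$. Then
$\cL_1=\cL_1'\oplus C$, and the chain splits into a chain in $\Gamma'$ with trivial radical and
the chain $(R',C,R')$, whose product is $\cC^{C,0}$.\footnote{At even order the meaning of
``no torsion'' depends on the counterterm used to define the symmetry surfaces. Here it is fixed
by the isotropic lift $C\subset\Gamma$ of the condensed subgroup of $\Gamma/\cL$.}

For $N$ an odd prime, \eqref{eq:squarefree} recovers \eqref{eq:old} and supplies the datum that
the rank leaves open: it is the discriminant of \eqref{eq:Wall}.

\subsection{An obstruction to factorization}

When \eqref{eq:ext} does not split, one might still hope to satisfy \eqref{eq:old} with a
smaller $\cN$ and a larger condensate. Suppose then that the product of minimal interfaces
equals $\cN\times\cC\times\cI_{\cL_0,\cL_n}$. Here $\cN$ is any TQFT, and $\cC$ condenses any
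subgroup $C$ of the one-form symmetry with any discrete torsion.

As above, $\cN=\cN[T_0]$ and $T=T_0\oplus T_1$, where $T_1$ is the group of genuine lines of
$\cC\times\cI_{\cL_0,\cL_n}$. The defect $\cC$ is obtained from the identity by gauging $C$ on
its worldvolume. It thus carries Wilson lines $H=\wh C$ whose gauging returns the identity, and
gauging $H$ on $\cC\times\cI_{\cL_0,\cL_n}$ returns $\cI_{\cL_0,\cL_n}$.

The minimal interface is simple, so $H$ embeds in $T_1$, since a kernel would produce several
vacua. It also has no non-trivial genuine lines, so $H^\perp\cap T_1=H$. It follows that
$R\subset H$, and that $H/R$ is its own orthogonal complement in the non-degenerate group
$T_1/R$. Thus $|W|/|T_0|=|T_1/R|=|H/R|^2$, and we obtain:
\be\label{eq:obstruction}
\statement{If the product has the form \eqref{eq:old}, then $T$ has a non-degenerate subgroup
$T_0$ such that $|W|/|T_0|$ is a perfect square.}
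\ee
The same argument applies to several condensates placed on either side of the outgoing defect,
with $H$ the product of their groups of Wilson lines.

\subsection{Every form occurs in class $\cS$}

Let $U$ be a group with $h$ generators whose exponent divides that of the center $Z$, and let
$\nu$ be any form on it. Embed $U$ in $A=Z^h$, and write
$\Gamma_h=H_1(\Sigma_h,\bZ)\otimes Z=A\oplus\wh A$. The subgroups
\be
\cP_0=\{(t,\eta):t\in U,\ \eta|_U=0\}\,,\quad\cP_1=\wh A\,,\quad
\cP_2=\{(t,\xi):t\in U,\ \xi|_U=\nu(t,\cdot)\}
\ee
are isotropic and of order $|A|$, hence Lagrangian. A triple with zero sum has the form
\be
l_0=(t,\eta)\,,\qquad l_1=(0,\xi-\eta)\,,\qquad l_2=-(t,\xi)\,.
\ee
Both $\cP_0\cap\cP_1$ and $\cP_1\cap\cP_2$ equal the annihilator of $U$, so the quotient in
\eqref{eq:T} removes the freedom in $\eta$ and $\xi$. Moreover
$\langle l_0,l_1'\rangle=t\cdot(\xi'-\eta')=\nu(t,t')$. This chain therefore has
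$(T,\mu)=(U,\nu)$.

To realize it with duality defects, attach five copies of $\Sigma_h$ to a sphere, symmetrically
under a rotation $M$ of order five. Averaging a metric gives a complex structure for which $M$
is an automorphism. The defect group is $\Gamma_h^{\oplus5}$, and $M$ shifts the summands one
step to the left. Take the global variant
\be
\cL=\cP_0\oplus\cP_0\oplus\cP_1\oplus\cP_2\oplus\cP_2\,.
\ee
The chain $(\cL,M\cL,M^2\cL)$ is a direct sum of five chains, with labels $(001)$, $(012)$,
$(122)$, $(220)$ and $(200)$. When two neighbours coincide one of the two interfaces is the
identity, and $T=0$. Only $(012)$ contributes, and we find:
\be\label{eq:universal}
\statement{For every $(U,\nu)$ as above there is a class $\cS$ theory of genus $5h$ in which
$\fD^M_\cL\times\fD^M_\cL$ has $(T,\mu)=(U,\nu)$.}
\ee
Taking $\nu$ non-degenerate and $\fg=A_{N-1}$, with $N$ the exponent of $U$, shows that every
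abelian spin TQFT is the coefficient in a product of two duality defects.

If $p^2$ divides the exponent of $Z$, we can instead take $U=\bZ_{p^2}$ and $\nu(x,y)=xy/p$. Its
only non-degenerate subgroup is $0$ and $|W|=p$, which violates \eqref{eq:obstruction}. Together
with \eqref{eq:squarefree} this proves:
\be\label{eq:dichotomy}
\statement{The pattern \eqref{eq:old} holds in all unpunctured class $\cS$ theories of type
$\fg$ if and only if $\fg$ is $A_{N-1}$ with $N$ square-free, $D_{2k}$, $E_6$, $E_7$ or $E_8$.}
\ee

\section{Applications and Examples}\label{sec:examples}

\paragraph{$\cN=4$ SYM.} At genus one the self-dualities are generated by the modular
transformation $\mathsf S$ or by $\mathsf{ST}$, and $-1$ fixes every variant. If
$M_1M_2=\pm1$ then $\cL_2=\cL_0$, and \eqref{eq:Wall} gives $W=0$.

Up to signs and inversion, the remaining case is the square of the triality defect. Here
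$M=\mathsf{ST}=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$ obeys $1-M+M^2=0$,
so each $x\in\cL$ defines an element $(x,-Mx,M^2x)$ of $T$. On these elements
$\mu=-\langle x,Mx'\rangle$, and this form on $\cL$ has radical $\cL\cap M\cL$. On the other hand
\eqref{eq:orderT} gives $|T|\leq|\cL|/|\cL\cap M\cL|$. So these elements exhaust $T$, and $R=0$:
\be
\fD^M_\cL\times\fD^M_\cL=\cN[W]\times\fD^{M^2}_\cL\,,\qquad W=\frac{\cL}{\cL\cap M\cL}\,,\qquad
\mu(x,x')=-\langle x,Mx'\rangle\,.
\ee
This holds for every ADE algebra and every global variant. For the simply connected group,
$W=Z$ with form $(z,z')$, so the coefficient is the level-one Chern--Simons theory of that group.
For $\mathfrak{su}(N)$ with $\cL$ generated by $(r,1)^\sT$ it is
\be
\cA^{N/d,\,-(r^2+r+1)/d}\,,\qquad d=\gcd(N,r^2+r+1)\,,
\ee
which agrees with \cite{Zoo} for $N$ prime. In all these cases \eqref{eq:ext} splits, so
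fractionalization is not visible in the product of two duality defects of $\cN=4$ SYM.

\paragraph{A matrix formula.} Take $\fg=A_{N-1}$ with any $N$. Suppose that each $\cL_i$ is
freely generated by the columns of a $2g\times g$ matrix, denoted by the same symbol, and let
$P_{ij}=\cL_i^\sT\cJ\cL_j$. Assume that $P_{01}$ and $P_{12}$ are invertible modulo $N$.

Every $l_2=\cL_2x$ then extends uniquely to a triple with zero sum, and pairing with $\cL_0$
gives $l_1=-\cL_1P_{01}^{-1}P_{02}\,x$. Hence
\be\label{eq:Gram}
T=\bZ_N^g\,,\qquad\mu(x,x')=\frac{x^\sT\mathsf G\,x'}{N}\,,\qquad
\mathsf G=-\big(P_{01}^{-1}P_{02}\big)^\sT P_{12}\,.
\ee
For $N$ an odd prime there are two TQFTs of each rank $r$, called $\cN^{r,\pm}$ in \cite{Zoo}
according to whether the discriminant is a square. If $P_{02}$ is also invertible, the
coefficient is $\cN^{g,\pm}$, with sign given by a Legendre symbol:
\be\label{eq:sign}
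\pm=\left(\frac{(-1)^g\det P_{01}\,\det P_{12}\,\det P_{02}}{N}\right)\,.
\ee

\paragraph{The curve $y^2=x^5-1$.} At genus two we use the automorphism $M_\rho$ of this curve,
in the basis of \cite{Zoo}, and a family of global variants labelled by $c\in\bZ_N$:
\be
M_\rho=\mat{0&0&1&-1\\0&0&0&1\\-1&0&1&0\\-1&-1&1&0}\,,\qquad\cL=\mat{0&0\\0&c\\1&0\\0&1}\,.
\ee
For the product $\fD^{M_\rho}_\cL\times\fD^{M_\rho}_\cL$ one finds
\be
P_{01}=P_{12}=\mat{-1&1\\c&-1-c^2}\,,\qquad P_{02}=\mat{0&-c\\-1&c}\,.
\ee
Whenever $\det P_{01}=c^2-c+1$ is invertible, \eqref{eq:Gram} gives
\be\label{eq:Gc}
\mathsf G=\frac{1}{c^2-c+1}\mat{1-c&c^2\\c^2&c^4-2c^3+c^2-c}\,,\qquad\det\mathsf G=-c\,.
\ee

We first check this at $N=3$. For $c=0$ we get $\cN^{1,+}$ and a condensate of rank one. For
$c=1$ we get $\cN^{2,-}$ and no condensate. For $c=2$ we have $d_{01}=d_{12}=3$ and $d_{02}=9$,
so both factors are trivial by \eqref{eq:count}. These are the first three entries of the
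$M_\rho\times M_\rho$ table in Appendix D of \cite{Zoo}.

The ordering can be tested with the non-commuting automorphisms $M_r$ and $M_\sigma$ of the
second genus-two curve in that paper. For $c=1$, the determinant of $\cL^\sT\cJ M\cL$ equals
$1,2,2,1$ modulo $3$ for $M=M_r,\,M_\sigma,\,M_rM_\sigma,\,M_\sigma M_r$ respectively. Then
\eqref{eq:sign} gives $\cN^{2,+}$ for $M_r\times M_\sigma$ and $\cN^{2,-}$ for
$M_\sigma\times M_r$, again in agreement with the tables.

\paragraph{A fractionalized coefficient.} Now let $p^2$ divide $N$, and take $c=N/p$ in
\eqref{eq:Gc}. Since $c^2=0$ modulo $N$, we get $\mathsf G=\mathrm{diag}(1,-c)$, that is
\be
T=\bZ_N^2\,,\qquad\mu=\frac{x_1x_1'}{N}-\frac{x_2x_2'}{p}\,,\qquad R=\bZ_{N/p}\,,\qquad
W=\bZ_N\oplus\bZ_p\,.
\ee
The sequence \eqref{eq:ext} does not split, because $T$ has two generators while $R\oplus W$
needs three. The fusion rule is
\be
\fD^{M_\rho}_\cL\times\fD^{M_\rho}_\cL=\cA^{N,1}\times
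\frac{\cA^{p,-1}\times\fD^{M_\rho^2}_\cL}{\bZ_{N/p}}\,.
\ee
On the product, the $p$-th power of the generating line of $\cA^{p,-1}$ is no longer trivial:
it is a Wilson line of the condensed symmetry.

For $N=p^2$ this rule cannot be rewritten as \eqref{eq:old}. A non-degenerate $T_0$ is a direct
summand of $\bZ_{p^2}^2$, so its order is a square. But $|W|=p^3$, which contradicts
\eqref{eq:obstruction}. The smallest case is $\mathfrak{su}(4)$ with $c=2$. The same example
works for $D_{2k+1}$, whose pairing differs from that of $\mathfrak{su}(4)$ at most by a sign.

\section{Conclusions}

We have determined the fusion of duality defects for any finite abelian defect group. The
derivation has two ingredients. The first is that half-space gauging gives the unique interface
without genuine lines, which removes the need to decompose a duality into elementary
manipulations. The second is that composing interfaces amounts to gauging a one-form symmetry of
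a 3d abelian TQFT. The result is \eqref{eq:exact}. Its TQFT coefficient is the Maslov form, and
for square-free exponent it takes the factorized form \eqref{eq:squarefree}. In general the
coefficient and the condensate are tied together by the extension \eqref{eq:ext}.

Some questions remain open. On non-spin manifolds the forms must be replaced by quadratic
functions, and one would like to keep track of chiral central charges. We have shown that the
product is associative, but we have not computed the associators of the fusion 3-category
\cite{3Cat}. Finally, \eqref{eq:T} also makes sense for commensurable self-dual lattices. We
expect it to describe the $\mathrm{Sp}(2r,\bQ)$ defects of $\mathrm U(1)^r$ gauge theory,
extending \cite{Maxwell} to higher rank.

\appendix

\section{Composition laws for minimal interfaces}\label{app:composition}

\paragraph{The worldvolume theory.} Write the elements of $F_{\cL_{i-1},\cL_i}$ as
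$(a_i,u_{i-1},v_i)$, for $i=1,\dots,n$. Let $\mathbb F$ be the orthogonal sum of these groups.
Its form is
\be\label{eq:total}
\sum_{i=1}^n\Big[\lambda_{i-1}\big((a_i,u_{i-1}),(a_i',u_{i-1}')\big)
-\lambda_i\big((a_i,v_i),(a_i',v_i')\big)\Big]\,.
\ee
By \eqref{eq:radF} its radical is $\mathbb K=\bigoplus_{i=1}^n\cL_{i-1}\cap\cL_i$, and the $n$
minimal interfaces together have lines $\mathbb F/\mathbb K$. According to \eqref{eq:rule} we
must gauge
\be
\mathbb B=\{a_1=\dots=a_n=0\,,\ \ u_0=v_n=0\,,\ \ u_i=v_i\ \text{ for }0<i<n\}
\cong B_1\oplus\dots\oplus B_{n-1}\,,
\ee
so that $E=\mathbb B^\perp/(\mathbb B+\mathbb K)$.

An element of $\mathbb F$ is orthogonal to $b\in B_i$ when
$(a_{i+1}-a_i)\cdot b+s_i(u_i-v_i,b)=0$. By \eqref{eq:L}, the group $\mathbb B^\perp$ is thus
defined by
\be
l_i\equiv(a_{i+1}-a_i,\,u_i-v_i)\in\cL_i\,,\qquad0<i<n\,.
\ee
The map that sends an element of $\mathbb B^\perp$ to $(a_1,u_0,v_n;l_1,\dots,l_{n-1})$ is onto
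$\widetilde E$ and has kernel $\mathbb B$. To find the form, let $y_i=(a_i,v_i)$. For $0<i<n$,
the terms of \eqref{eq:total} that contain $\lambda_i$ are
\be
\begin{aligned}
\lambda_i(y_i+l_i,y_i'+l_i')-\lambda_i(y_i,y_i')
&=a_i\cdot\beta_i'+a_i'\cdot\beta_i+\alpha_i'\cdot\beta_i\\
&=a_i\cdot\beta_i'+a_{i+1}'\cdot\beta_i\,,
\end{aligned}
\ee
where we used \eqref{eq:identity}. This gives \eqref{eq:Lambda}. Since $E$ is non-degenerate, the
radical of $\widetilde E$ is the image of $\mathbb K$. Finally, in \eqref{eq:rule} the remaining
symmetry $F$ is embedded with all $a_i$ equal and with $u_i=v_i=0$ for $0<i<n$. This means that
$l_1=\dots=l_{n-1}=0$, and \eqref{eq:exact} follows.

\paragraph{The kernel of $\phi$.} For any element of $\widetilde E$ define also
\be
l_0=(\alpha_0,\beta_0)\equiv(a_1,u)\,,\qquad l_n=(\alpha_n,\beta_n)\equiv-(a_n,v)\,.
\ee
The element is determined by $(l_0,\dots,l_n)$, and $\sum_{i=0}^n\alpha_i=0$ by construction.
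The image of $(k_1,\dots,k_n)\in\mathbb K$ is
\be\label{eq:Kimage}
(l_0,\dots,l_n)=(k_1,\,k_2-k_1,\,\dots,\,k_n-k_{n-1},\,-k_n)\,.
\ee
So $\mathbb K$ embeds in $\widetilde E$, exactly as in the denominator of \eqref{eq:T}. The
element \eqref{eq:Kimage} lies in $F$ if and only if all the $k_i$ are equal. Hence
$\ker\phi=K$.

\paragraph{The genuine lines.} The pairing of an element of $\widetilde E$ with
$(a',u',v';0,\dots,0)$ is
\be
\big[a_1\cdot u'+s_0(u,u')\big]-\big[a_n\cdot v'+s_n(v,v')\big]+a'\cdot\sum_{i=0}^n\beta_i\,.
\ee
It vanishes for all $(a',u',v')\in F$ if and only if $l_0\in\cL_0$, $l_n\in\cL_n$ and
$\sum_i\beta_i=0$. The elements orthogonal to $F$ are therefore the tuples in
$\bigoplus_i\cL_i$ with zero sum, and dividing by \eqref{eq:Kimage} gives $T$.

For such tuples, \eqref{eq:identity} turns the first two terms of \eqref{eq:Lambda} into
$a_1'\cdot\beta_0+a_n\cdot\beta_n'$. Set $a_0=a_{n+1}=0$. Using $a_j=\sum_{i<j}\alpha_i$ and
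$a'_{i+1}=-\sum_{j>i}\alpha'_j$, we find
\be
\Lambda=\sum_{i=0}^n\big(a_i\cdot\beta_i'+a_{i+1}'\cdot\beta_i\big)
=\sum_{i<j}\big(\alpha_i\cdot\beta_j'-\alpha_j'\cdot\beta_i\big)
=\sum_{i<j}\langle l_i,l_j'\rangle\,.
\ee
This completes the proof of \eqref{eq:lines}. Finally, $|E|=|F|\,|\cL_0|^{n-1}/|\mathbb K|$ and
$|\phi(F)|=|F|/|K|$, so
\be\label{eq:orderT}
|T|=\frac{|E|}{|\phi(F)|}=\frac{|\cL_0|^{n-1}\,|K|}{\prod_{i=1}^n|\cL_{i-1}\cap\cL_i|}\,.
\ee

\end{document}
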